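\documentclass[reqno,12pt,oneside]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[top=3cm,bottom=2.5cm,left=2.5cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\crit}{\operatorname{Crit}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[No $\sigma$-finite absolutely continuous invariant measures]
{A short proof that multicritical circle maps have no $\sigma$-finite
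absolutely continuous invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Faria and Guarino proved that a $C^3$ multicritical circle map without
periodic points preserves no $\sigma$-finite measure that is absolutely
continuous with respect to Lebesgue measure. We give a short, self-contained
proof, based on one upper bound for the derivative of the closest return
iterates. It treats all irrational rotation numbers at once and needs only
$C^2$ smoothness.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the invariant measures of \emph{multicritical circle maps},
the smooth circle homeomorphisms whose derivative vanishes, like a power, at
finitely many points. When such a map has no periodic points, it preserves
exactly one probability measure, and Khanin \cite{Kh} showed that this measure
is singular (see also \cite{GS}). This leaves room for an infinite absolutely
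continuous invariant measure, and Katznelson \cite{Ka} found minimal $C^\infty$
diffeomorphisms that have one. De Faria and Guarino \cite{dFG} proved that $C^3$
multicritical circle maps never do, and suggested that $C^{2+\alpha}$ smoothness
might suffice. We give a simpler proof of their theorem, which works in class
$C^2$.

\begin{maintheorem}\label{main}
Let $f:S^1\to S^1$ be a $C^2$ (in particular, a $C^3$) multicritical circle map
without periodic points. Then no non-zero $\sigma$-finite $f$-invariant Borel
measure is absolutely continuous with respect to Lebesgue measure.
\end{maintheorem}

The proof in \cite{dFG} looks inside each atom of a dynamical partition for two
intervals of definitely different lengths, one mapped onto the other with
bounded distortion. It needs one construction for large partial quotients and
another for bounded type. Between them they use the real bounds, Koebe's
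principle, Yoccoz's lemma on almost parabolic maps, and the negativity of the
Schwarzian derivative of return maps.

We avoid all of these, because we never need to bound a derivative of an
iterate from below. Let $c$ be a critical point of criticality $d$, and let $q$
be a closest return time. The points $f^{-j}(c)$, $0\le j<q$, cut the circle
into $q$ arcs, and we show that on each such arc $[z,z']$
\begin{equation}\label{intro}
Df^q(x)\;\le\;K\left(\frac{x-z}{z'-z}\right)^{d-1},
\end{equation}
with $K$ independent of $q$. Thus $f^q$ is uniformly Lipschitz, and it contracts
a definite portion of every arc. An elementary argument shows that maps close to
the identity with these two properties cannot all preserve one absolutely
continuous measure. The only facts from dynamics that we assume are Poincar\'e's:
the rotation number is irrational, and $f$ is semi-conjugate to the rotation.

Several ingredients are adapted from earlier work. The distortion estimate in
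Lemma~\ref{twopoint} is essentially that of Yoccoz \cite{Yo}, and its link with
cross-ratios through a double integral is credited to Sullivan in \cite{GS}.
Lemma~\ref{neighbours} is a version of the shortest interval argument of Herman
and \'Swi\c{a}tek \cite{He2,Sw}; compare \cite[Lemma 3.3]{EdF}.
Lemma~\ref{lipschitz} is a form of the $C^1$ bounds in the appendices of
\cite{dFdM,dFG}, and the boundedness of $Df^q$ is a known consequence of the real
bounds \cite[\S 2.2]{dFGN}. The idea that an absolutely continuous invariant
measure forces $f^q$ to be nearly linear goes back to Herman's work on piecewise
linear maps \cite{He1}, and was applied to the invariant probability measure of
a critical map in \cite[Proposition 1]{GS}. As in \cite{Ka,dFG}, we work on a
set where the density varies by a bounded factor. Our contribution is the
one-sided criterion of Theorem~\ref{criterion} and the direct route to
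\eqref{intro}.

\subsection*{Brief summary}
Section~\ref{prelim} sets up the combinatorics and proves the one distortion
estimate we use. Section~\ref{seccrit} contains the criterion. In
Section~\ref{secproof} we prove \eqref{intro} and deduce Theorem~\ref{main}.

\section{Preliminaries}\label{prelim}

We write $S^1=\R/\Z$. Lebesgue measure is denoted by $\lambda$, and the length
of an interval $I$ by $|I|$.

\begin{definition}
A \emph{$C^r$ multicritical circle map} is an orientation-preserving $C^r$
homeomorphism $f$ of $S^1$ whose critical set $\crit(f)$ is finite and non-empty,
and such that near each $c\in\crit(f)$ one has $f=f(c)+\phi\,|\phi|^{d-1}$. Here
$\phi$ is a local $C^r$ diffeomorphism with $\phi(c)=0$, and the real number
$d=d(c)>1$ is the \emph{criticality} of $c$.
\end{definition}

In this section and in Section~\ref{secproof}, $f$ is a map as in
Theorem~\ref{main}, and the same letter denotes a fixed lift to $\R$. All
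constants depend only on $f$. We write $\alpha\lesssim\beta$ if
$\alpha\le C\beta$ for such a constant $C$, and $\alpha\asymp\beta$ if also
$\beta\lesssim\alpha$.

Near a critical point $c$ we have $Df=d\,|\phi|^{d-1}D\phi$, and the quotient
$\phi(x)/(x-c)=\int_0^1D\phi(c+s(x-c))\,ds$ is positive and $C^1$. Therefore
\begin{equation}\label{factor}
Df(x)\;=\;e^{b(x)}\prod_{c\in\crit(f)}|\sin\pi(x-c)|^{d(c)-1},
\end{equation}
where $b$ is a $C^1$ function on the circle. In particular, if $c$ has
criticality $d$, then $Df(x)\asymp|x-c|^{d-1}$ near $c$. It follows that, for all
$x\in\R$ and all intervals $I\ni c$ with $|I|\le1$,
\begin{equation}\label{power}
Df(x)\lesssim|x-c|^{d-1}\qquad\text{and}\qquad |I|^d\lesssim|f(I)|.
\end{equation}

\subsection{Combinatorics}\label{comb}
By Poincar\'e's theory \cite[Section I.1]{dMvS}, there are an irrational number
$\rho$ and a continuous non-decreasing map $h:\R\to\R$ such that
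$h(x+1)=h(x)+1$ and $h\circ f=h+\rho$.

There are infinitely many irreducible fractions $p/q$ with $q>15$ and
$|\rho-p/q|<1/q^2$. Fix one of them. For $0\le k<q$, the number $k\rho$ is
within $1/q$ of $kp/q$, and always on the same side of it. So the circle splits
into $q$ half-open arcs of length $1/q$, each containing exactly one of the
points $k\rho$ mod $1$, $0\le k<q$. Hence an open arc longer than $2/q$ contains
at least one of these points, and an arc shorter than $15/q$ contains at most
$16$.

Choose integers $r,s$ such that $\tau=r\rho+s$ lies in $(2/q,3/q)$, and put
\[
T=f^r+s,\qquad x_i=T^i(x)\quad(x\in\R,\ i\in\Z).
\]
The increasing homeomorphism $T$ commutes with $f$ and with integer
translations, and $h(x_i)=h(x)+i\tau$. Since $h(x)<h(y)$ implies $x<y$, we have
$x<x_1<\dots<x_5<x+1$. For the same reason, the count above and the inequality
$|q\rho-p|<\tau$ give the following for all $x,y\in\R$.
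\begin{enumerate}
\item[(C1)] Modulo $1$, the interval $(y,y_1)$ contains one of the points
$f^k(x)$, $0\le k<q$, and one of the points $f^{-k}(x)$, $0\le k<q$.
\item[(C2)] Each point of the circle lies in at most $16$ of the arcs
$f^k([x,x_5])$, $0\le k<q$.
\item[(C3)] $x_{-1}<f^q(x)-p<x_1$.
\end{enumerate}

\subsection{A geometric tool}
The next inequality remains valid when the iterates of $[u,v]$ pass through
critical points.

\begin{lemma}\label{twopoint}
There is a constant $C_0$ such that, whenever $u<v\le u_5$ and $0\le k\le q$,
\begin{equation}\label{two}
\frac{Df^k(u)\,Df^k(v)}{\big(f^k(v)-f^k(u)\big)^2}\;\le\;\frac{C_0}{(v-u)^2}\,.
\end{equation}
\end{lemma}

\begin{proof}
For an interval $I=[x,y]$ with $|I|\le1$, let
$\Gamma(I)=Df(x)\,Df(y)\,|I|^2/|f(I)|^2$. By the chain rule, we must bound the
product of $\Gamma(I)$ over the intervals $I=f^i([u,v])$, $0\le i<k$.

If $I$ contains a critical point, then $\Gamma(I)\lesssim1$ by \eqref{power}. By
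(C2), this happens for at most $16\,\#\crit(f)$ of our intervals.

If $I$ contains no critical point, then $\log Df-b$ is concave on $I$ by
\eqref{factor}, so its average over $I$ is at least the mean of its values at
$x$ and $y$. Combining this with Jensen's inequality,
\[
\log\frac{|f(I)|}{|I|}\;\ge\;\frac1{|I|}\int_I\log Df\,d\lambda
\;\ge\;\frac{\log Df(x)+\log Df(y)}2-\var(b;I),
\]
where $\var$ denotes total variation. Thus $\log\Gamma(I)\le2\var(b;I)$. By (C2),
these bounds add up to at most $32\var(b;S^1)$.
\end{proof}

\section{The criterion}\label{seccrit}

The following statement takes the place of Katznelson's criterion
\cite[Section 3]{dFG}.

\begin{theorem}\label{criterion}
Let $f$ be an orientation-preserving $C^1$ circle homeomorphism, and let
$K,\theta>0$. Suppose that for every $\epsilon>0$ there are an iterate $g=f^q$,
$q\ge1$, and a partition of $S^1$ into arcs of length less than $\epsilon$ such
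that
\begin{enumerate}
\item[(i)] $\dist(g(x),x)<\epsilon$ and $Dg(x)\le K$ for all $x\in S^1$;
\item[(ii)] the set $B=\{Dg\le1/3\}$ satisfies
$\lambda(B\cap\Delta)\ge\theta|\Delta|$ for each arc $\Delta$ of the partition.
\end{enumerate}
Then $f$ preserves no non-zero $\sigma$-finite measure that is absolutely
continuous with respect to $\lambda$.
\end{theorem}

\begin{proof}
Suppose $\mu$ is such a measure. Its density is finite almost everywhere and
positive on a set of positive measure. So there are $a>0$ and a compact set $E$
with $\lambda(E)>0$ on which the density lies between $a$ and $2a$. Thus
\[
a\lambda(A)\le\mu(A)\le2a\lambda(A)\qquad\text{for all Borel sets }A\subset E.
\]
Given $\epsilon$, take $g$ and $B$ as in the statement, and let $U$ be the
$\epsilon$-neighbourhood of $E$.

The set $A=B\cap E\cap g^{-1}(E)$ is null, because
\[
a\lambda(A)\le\mu(A)=\mu(g(A))\le2a\lambda(g(A))\le\tfrac23\,a\lambda(A).
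\]
Hence $a\lambda(B\cap E)\le\mu(E\setminus g^{-1}(E))$. By (i) we have
$g^{-1}(E)\subset U$, so $E\setminus g(E)\subset g(U\setminus E)$. Since
$\mu(E)<\infty$ and $\mu(E\cap g^{-1}(E))=\mu(g(E)\cap E)$, we obtain
\[
a\lambda(B\cap E)\le\mu(E\setminus g^{-1}(E))=\mu(E\setminus g(E))
\le2a\lambda(E\setminus g(E))\le2aK\lambda(U\setminus E).
\]
The arcs of the partition that meet $E$ cover $E$ and lie in $U$. So (ii) gives
\[
\theta\lambda(E)\le\lambda(B\cap U)\le\lambda(B\cap E)+\lambda(U\setminus E)
\le(2K+1)\,\lambda(U\setminus E).
\]
As $E$ is compact, the right-hand side tends to $0$ with $\epsilon$. This
contradicts $\lambda(E)>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

We keep the notation of \S\ref{comb}, and measure the local scale at $x$ by
\[
m(x)=x_2-x.
\]
This is a positive, continuous, $1$-periodic function. It depends on $q$ and
$T$, but the constants below do not.

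\subsection{First step}
We show that $m$ varies slowly, and that it controls the first $q$ iterates
of $f$.

\begin{lemma}\label{neighbours}
If $x_{-1}\le y\le x_1$, then $m(y)\asymp m(x)$.
\end{lemma}

\begin{proof}
Let $w$ be a point where $m$ is smallest. For any $x$, consider the consecutive
intervals $L=[x_{-2},x]$, $M=[x,x_1]$ and $R=[x_1,x_3]$. By (C1), after
translating $w$ by an integer, there is $0\le k<q$ with $f^k(x)\in(w,w_1)$. Then
$f^k(M)\subset[w,w_2]$, so $|f^k(M)|\le m(w)$. The lengths of $f^k(L)$ and
$f^k(R)$ are values of $m$. Hence each of these two intervals contains an
interval adjacent to $f^k(M)$ and of the same length as $f^k(M)$. This gives the
first inequality in
\[
\frac19\;\le\;\iint_{f^k(L)\times f^k(R)}\frac{du\,dv}{(v-u)^2}
\;\le\;C_0\iint_{L\times R}\frac{du\,dv}{(v-u)^2}
\;\le\;C_0\,\frac{\min\{|L|,|R|\}}{|M|}\,.
\]
The second is \eqref{two} after a change of variables. The third holds because
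the integral in either variable alone is at most $1/|M|$. We have shown that
\[
x_1-x\le9C_0\min\{m(x_{-2}),m(x_1)\}\qquad\text{for all }x.
\]
Applied at $x_{-1}$ and at $x_2$, this bounds both $x-x_{-1}$ and $x_3-x_2$ by
$9C_0\,m(x)$. If $x_{-1}\le y\le x_1$, we get
$m(y)\le x_3-x_{-1}\le(1+18C_0)\,m(x)$. Since also $y_{-1}\le x\le y_1$, the
roles of $x$ and $y$ can be exchanged.
\end{proof}

\begin{lemma}\label{lipschitz}
For all $x\in\R$ and $0\le k\le q$, we have $Df^k(x)\lesssim m(f^k(x))/m(x)$.
\end{lemma}

\begin{proof}
Let $y=f^k(x)$. Put $u=x$ in \eqref{two} and integrate over $v\in[x_2,x_4]$:
\[
Df^k(x)\left(\frac1{y_2-y}-\frac1{y_4-y}\right)\;\le\;\frac{C_0}{x_2-x}
\;=\;\frac{C_0}{m(x)}\,.
\]
Two applications of Lemma~\ref{neighbours} give $m(y_2)\asymp m(y)$. So the
bracket equals
\[
\frac{m(y_2)}{m(y)\big(m(y)+m(y_2)\big)}\;\asymp\;\frac1{m(y)}\,.\qedhere
\]
\end{proof}

\subsection{Second step}
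Fix a critical point $c$, of criticality $d$. The points $f^{-j}(c)$,
$0\le j<q$, divide the circle into $q$ arcs. By (C1), each of them lifts to an
interval $[z,z']\subset[z,z_1]$.

\begin{prop}\label{key}
There is a constant $K\ge1$ such that, for each of these intervals $[z,z']$ and
each $x=z+t(z'-z)$ with $0\le t\le1$, we have $Df^q(x)\le K\,t^{d-1}$.
\end{prop}

\begin{proof}
Choose $0\le j<q$ and the lift of $c$ so that $f^j(z)=c$. Since $f$ commutes
with $T$, Lemma~\ref{neighbours} gives $m(f^i(x))\asymp m(f^i(z))$ for every $i$
and every $x\in[z,z']$. Together with (C3), it also gives
$m(f^q(x))\asymp m(x)\asymp m(z)$. So by Lemma~\ref{lipschitz}, for all
$x\in[z,z']$,
\begin{equation}\label{legs}
Df^j(x)\lesssim\frac{m(c)}{m(z)}\qquad\text{and}\qquad
Df^{q-j-1}\big(f^{j+1}(x)\big)\lesssim\frac{m(z)}{m(f(c))}\,.
\end{equation}
Since $x-z\le t\,m(z)$, integrating the first bound from $z$ to $x$ gives
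$|f^j(x)-c|\lesssim t\,m(c)$. Now apply \eqref{power} with $I=[c,c_2]$, whose
length is $m(c)<1$ and whose image has length $m(f(c))$:
\begin{equation}\label{middle}
Df\big(f^j(x)\big)\;\lesssim\;t^{d-1}m(c)^{d-1}\;\lesssim\;
t^{d-1}\,\frac{m(f(c))}{m(c)}\,.
\end{equation}
Multiplying the three bounds in \eqref{legs} and \eqref{middle}, we get
$Df^q(x)\lesssim t^{d-1}$.
\end{proof}

\subsection{Conclusion}
Proposition~\ref{key} shows that $Df^q\le K$ everywhere, for arbitrarily large
$q$. By Denjoy's classical argument, $h$ is then a homeomorphism (this recovers
Yoccoz's theorem \cite{Yo}). Indeed, if $h$ were constant on a non-degenerate
interval $J$, the arcs $f^{-n}(J)$ would be pairwise disjoint on the circle, and
so $|J|\le K|f^{-q}(J)|\to0$ as $q\to\infty$.

Thus $h^{-1}$ is uniformly continuous. Since $h(x_1)-h(x)<3/q$, for any
$\epsilon>0$ we can take $q$ so large that $x_1-x<\epsilon$ for all $x$. The arcs
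$[z,z']$ then have length less than $\epsilon$, and by (C3) the circle map
$g=f^q$ moves every point by less than $\epsilon$. Finally, let
$\theta=(3K)^{-1/(d-1)}$. By Proposition~\ref{key}, $Dg\le1/3$ on the initial
portion $[z,z+\theta(z'-z)]$ of each arc. All the hypotheses of
Theorem~\ref{criterion} hold, and Theorem~\ref{main} follows.\qed

\begin{remark}
Smoothness was used only through \eqref{factor}, and only the continuity and
bounded variation of $b$ played a role. So Theorem~\ref{main} holds for every
$C^1$ circle homeomorphism without periodic points that has at least one critical
point and satisfies \eqref{factor} with such a function $b$.
\end{remark}

\end{document}
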